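# Knot Group Epimorphisms with Prescribed Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract:** Suppose that a knot group maps onto a group $G$, with specified images of the meridian and longitude. We show that the same is true for infinitely many hyperbolic knots whose groups have no proper knot group quotients except those forced by $G$. Consequently, every finite, nonempty, downward closed set of knots is exactly the set of knots lying strictly below some hyperbolic knot. This is a converse to Simon's conjecture, and it determines the Silver–Whitten partial order on knots up to isomorphism.

**1. Introduction.** Silver and Whitten [SW06] proved that a peripherally specified quotient of a knot group is realized by infinitely many prime knots. The knots can be taken to be hyperbolic and of large volume, by Kawauchi's imitation theory [Ka89] or by [SW05]. These results guarantee one quotient but do not control the others. Agol and Liu [AL12], proving Simon's conjecture, showed that only finitely many of the others are knot groups. Two questions remain.

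**Question 1.1.** Can a given quotient be realized without creating unwanted knot group quotients?

**Question 1.2.** Which finite sets of knots occur as the set of all knots strictly below some knot?

Minimal knots, which have only the unknot below them, are known in special families, for example among fibered, 2-bridge and pretzel knots [SW06], [BBRW10], [BB12], [BBRW16]. In §2 we answer Question 1.1 affirmatively for every realizable quotient. In §3 we answer Question 1.2 and identify the resulting ordered sets. Both answers rest on Proposition 2.3, whose proof occupies §§4 and 5.

**2. Main result.** We write $\pi k$ for the group of a knot $k\subset S^3$, and $(m,l)$ for a meridian-longitude pair. The commutator subgroup of a group $G$ is $G'$.

**Definition 2.1.** (i) A knot $k$ *realizes* $(G,\mu,\lambda)$ if there is an epimorphism $\phi:(\pi k,m,l)\to(G,\mu,\lambda)$.

(ii) A *bounded group* is the fundamental group of a compact, orientable, irreducible 3-manifold with nonempty boundary.

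All knot and link groups are bounded groups. The realizable triples were characterized in [JL89]. Put
$$\hat G=\{(g,j)\in G\times\mathbf Z: g\in\mu^jG'\}.$$
Any $\phi$ as above combines with abelianization to give an epimorphism $\hat\phi:\pi k\to\hat G$. Thus the quotients of $\hat G$ cannot be avoided. If $G/G'$ is infinite, then $\hat G\cong G$.

**Theorem 2.2.** If some knot realizes $(G,\mu,\lambda)$, then infinitely many hyperbolic knots $K$ realize it by an epimorphism $\phi$ with the following property. Every homomorphism from $\pi K$ to a bounded group either is injective or factors through $\hat\phi:\pi K\to\hat G$.

The homomorphisms in the theorem need not be surjective or preserve peripheral structure. We will impose the relations of $\hat G$ one at a time, using the next result.

**Proposition 2.3.** Let $K$ be a knot and $c\in(\pi K)'$. There are infinitely many hyperbolic knots $\tilde K$ with an epimorphism $\eta:\pi\tilde K\to\pi K/\langle\langle c\rangle\rangle$, taking meridian to meridian and longitude to longitude, such that every noninjective homomorphism from $\pi\tilde K$ to a bounded group factors through $\eta$.

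**Proof of Theorem 2.2.** Let $K_0$ realize the triple, and let $c_1,c_2,\dots$ enumerate the kernel of $\pi K_0\to\hat G$. These elements lie in $(\pi K_0)'$. Put $Q_i=\pi K_0/\langle\langle c_1,\dots,c_i\rangle\rangle$.

We construct knots $K_i$ and epimorphisms $\phi_i:\pi K_i\to Q_i$, preserving meridian and longitude, through which all noninjective homomorphisms to bounded groups factor. Proposition 2.3 gives infinitely many hyperbolic choices of $K_1$. If $c_{i+1}=1$ in $Q_i$, keep $K_{i+1}=K_i$. Otherwise lift $c_{i+1}$ to $c\in(\pi K_i)'$, and let $K_{i+1}$ be any knot supplied by the proposition for $(K_i,c)$. A noninjective homomorphism from $\pi K_{i+1}$ to a bounded group induces one from $\pi K_i$ that kills $c\ne1$. The latter factors through $Q_i$, and hence through $Q_{i+1}$.

By Theorem A of [GHL21], there is a finitely presented group $G_0$ with an epimorphism $G_0\to\hat G$ through which every homomorphism from $G_0$ to a 3-manifold group factors. For large $i$ this epimorphism lifts to an epimorphism $G_0\to Q_i$. Every homomorphism from $Q_i$ to a bounded group then factors through $\hat G$, and we take $K=K_i$. ∎

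**Remarks 2.4.** (i) Hyperbolic knots are prime, so Theorem 2.2 contains the main theorem of [SW06].

(ii) Closed manifolds cannot be allowed as targets. Already for trivial $G$, the hyperbolic Dehn fillings of $K$ would violate the conclusion.

(iii) The rank of $\pi K$, and hence the bridge number and volume of $K$, can be made arbitrarily large. Indeed, the perfect group $B=(A_5)^r$ is normally generated by one element, so it is a knot group quotient [GA75]. A connected sum then maps onto $G\times B$, and we apply the theorem to this group. Homomorphisms to torsion-free groups kill $B$, while the rank of $B$ tends to infinity with $r$.

**Corollary 2.5.** A realizable triple with $G$ finite is realized by infinitely many hyperbolic knots whose groups map onto no knot group other than themselves and $\mathbf Z$.

**Proof.** The commutator subgroup of $\hat G$ is finite, so the torsion-free quotients of $\hat G$ are cyclic. ∎

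**3. Partial order on knots.** As in [SW06], write $k_1\succeq k_2$ if some epimorphism $\pi k_1\to\pi k_2$ preserves peripheral structure. Write $k_1\succeq_1k_2$ if some epimorphism takes a meridian-longitude pair to a meridian-longitude pair. These are partial orders on knot types. Arbitrary epimorphisms give a partial order on isomorphism classes of knot groups.

**Theorem 3.1.** Given knots $k_1,\dots,k_r$, there are infinitely many hyperbolic knots $K$ with epimorphisms $\phi_i:\pi K\to\pi k_i$, preserving meridian and longitude, such that every noninjective epimorphism from $\pi K$ onto a knot group factors through some $\phi_i$.

**Proof.** Let $G$ be the image of the natural map $\pi(k_1\sharp\cdots\sharp k_r)\to\prod\pi k_i$. Then $G'=\prod(\pi k_i)'$ and $\hat G\cong G$. Apply Theorem 2.2, and let the $\phi_i$ be the coordinates of $\phi$.

An epimorphism from $G$ onto a noncyclic knot group $\pi k$ sends the groups $(\pi k_i)'$ to commuting normal subgroups contained in $(\pi k)'$. At most one of these is nontrivial. For torus knots this holds because $(\pi k)'$ is free and nonabelian. For other knots, the action on $\mathbf H^3$ or the acylindrical action on the JSJ tree shows that a nontrivial normal subgroup has trivial centralizer. Hence the epimorphism kills $\prod_{j\ne i}(\pi k_j)'$ for some $i$, and this is the kernel of $G\to\pi k_i$. Epimorphisms onto $\mathbf Z$ factor through every $\phi_i$. ∎

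Call a subset of an ordered set an *ideal* if it is nonempty and downward closed.

**Corollary 3.2.** In each of the three orders, a set is the set of all elements strictly below some nontrivial element if and only if it is a finite ideal. Each finite ideal arises from infinitely many hyperbolic knots.

**Proof.** A knot group maps onto only finitely many knot groups [AL12], and each is the group of only finitely many knots [Si80], [GL89]. This gives necessity.

Conversely, apply Theorem 3.1 to the members $k_i$ of the ideal, choosing $K$ different from all of them. Each $\phi_i$ is an isomorphism on peripheral subgroups, matching meridians and longitudes. So $f\circ\phi_i$ satisfies either peripheral condition exactly when $f$ does. Since a hyperbolic knot is determined by its group, the elements strictly below $K$ are exactly the $k_i$. ∎

**Theorem 3.3.** Up to isomorphism there is exactly one countable ordered set with a least element in which

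(i) each element has finitely many predecessors, and

(ii) each finite ideal is the set of strict predecessors of infinitely many elements.

The three orders above are all isomorphic to it. So are their restrictions to prime knots or to hyperbolic knots, with the unknot included.

**Proof.** Corollary 3.2 gives (i) and (ii) in all these cases. For uniqueness, define the height of an element to be the length of a longest chain descending from it. The elements of height $j+1$ are partitioned into countably infinite sets, one for each finite ideal of maximal height $j$. An isomorphism between the parts of height at most $j$ therefore extends to height $j+1$. Take the union of these extensions. ∎

In particular, every knot has infinitely many immediate successors, and no two incomparable knots have a least upper bound.

**4. Rigid links.** Like the knots of [SW06], ours come from twisting $K$ along an unknot $C$. The difference lies in the choice of $C$.

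Let $L=K\cup C$ be an oriented link with linking number zero. Denote its exterior by $M$, its group by $\Gamma$, and its Alexander polynomial by $\Delta_L(t_1,t_2)$.

**Proposition 4.1.** For any knot $K$ and any $c\in(\pi K)'$, there is an unknot $C$ representing the conjugacy class of $c$ such that:

(R1) $L$ is fibered;

(R2) every irreducible factor of $\Delta_L$ vanishes at $(1,1)$;

(R3) $\Delta_L$ vanishes on no curve $t_1^at_2^b=\zeta$, with $a,b$ coprime, other than $t_1=1$ and $t_2=1$;

(R4) $L$ is hyperbolic.

We first explain the use of (R2). Suppose that $L$ has fiber $F$, and let $\psi:\Gamma\to\mathbf Z$ be the class of the fibration. The Alexander module $\mathcal A=H_1(\Gamma';\mathbf Q)$ is the first homology of an infinite cyclic cover of $F$. Hence it is free of rank $-\chi(F)$ over $\mathbf Q[(t_1/t_2)^{\pm1}]$, and $\Delta_L$ is the characteristic polynomial of the invertible operator $t_2$. This has two consequences.

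* A nonunit factor $P$ of $\Delta_L$ has nonunit specialization $P(t,t)$.
* The module $\mathcal A$ has a square presentation matrix with determinant $\Delta_L$. By Cramer's rule, a polynomial coprime to $\Delta_L$ annihilates no nonzero element of $\mathcal A$.

Let $E$ be a compact orientable 3-manifold with $b_1(E)=2$ whose boundary consists of two tori. Following [AL12], a *Dehn extension* $Z$ of $E$ is obtained by attaching to one boundary torus $T$ the mapping cylinder of a finite covering of tori $T\to T^e$. We allow $Z=E$.

**Lemma 4.2.** Assume (R1) and (R2), and let $X$ be a finite complex with fundamental group $\Gamma$. If $g:X\to Z$ is bijective on $H_1(\ ;\mathbf Q)$ and surjective on $H_2(\ ;\mathbf Q)$, then $g$ is injective on rational Alexander modules and on fundamental groups.

**Proof.** Let $H=H_1(Z)/\text{torsion}$, let $B$ be the kernel of $\pi_1Z\to H$, and put $R=\mathbf Q[H]$. The ring $R$ is free over $R_0=\mathbf Q[H_1(X)]$, and $H_1(X;R)=R\otimes_{R_0}\mathcal A$.

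We have $H_i(Z,X;\mathbf Q)=0$ for $i\le2$. By Nakayama's lemma, $H_i(Z,X;R)$ vanishes for $i\le2$ after localization at the augmentation ideal. Thus $H_1(Z;R)=H_1(B;\mathbf Q)$ is a torsion module. Moreover, any $a\in\mathcal A$ that dies in it is annihilated by an element of $R$ with nonzero augmentation. Decomposing along cosets of $H_1(X)$, we find such an annihilator in $R_0$. It is coprime to $\Delta_L$ by (R2), so $a=0$.

The pair $(E,T)$ has the homotopy type of a relative 2-complex with Euler characteristic zero. The torus $T^e$ maps nontrivially to $H$, so its homology over $R$ is torsion and vanishes in degree 2. Hence $H_i(Z,T^e;R)=H_i(E,T;R)$ is torsion for $i\le1$. For $i=2$ it is then both torsion and torsion-free. Therefore $H_2(Z;R)=0$, and so $H_2(B;\mathbf Q)=0$.

In a group with $H_2(\ ;\mathbf Q)=0$, elements that are independent in $H_1(\ ;\mathbf Q)$ freely generate a free group [St65, Theorem 7.4]. Apply this to the image of a basis of the free group $\Gamma'\subset\pi_1F$. Thus $g$ is injective on $\Gamma'$. It is also injective on $\Gamma/\Gamma'$. ∎

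Next we describe the operation used to build $L$. For a sequence $b=(b_1,\dots,b_r)$, let $U(b)$ bound the linear plumbing of annuli with $b_1,\dots,b_r$ full twists. Its Conway polynomial is $D_r$, where
$$D_{-1}=0,\qquad D_0=1,\qquad D_i=b_izD_{i-1}+D_{i-2}.$$
For odd $r$ it is the two-component 2-bridge link with fraction $p/q=2b_1-1/(2b_2-\cdots)$. A star will denote reversal of one component. The link $U(b)^*=U(b^*)$ has fraction $p/(q-p)$ [BZ85, Chapter 12]. These rules give the following table. Negating $b$ negates the polynomials.

| $b$ | $p/q$ | $\nabla_{U(b)}$ | $b^*$ | $\nabla_{U(b)^*}$ |
|---|---|---|---|---|
| $(1,1,-1)$ | $8/5$ | $-z^3$ | $(-1,1,1)$ | $-z^3$ |
| $(1,1,-1,1,-1,-1,1)$ | $192/121$ | $2z^5-z^7$ | $(-1,1,1,2,1,-1,-1)$ | $-2z^5-2z^7$ |
| $(1,-1,1,1,-1,-1,-1,1,1,-1,-1,1,1,-1,-1)$ | $37760/15847$ | $-4z^5+O(z^7)$ | $(-1,-2,-1,1,2,1,-1,-1,1,1,-1,-1,1)$ | $O(z^7)$ |
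| $(1,1,-1,-1,1,-1,-1)$ | $128/79$ | $z^7$ | $(-1,1,1,-1,-1,-1,1)$ | $z^7$ |

Let $F$ be a fiber of a link $L=K\cup C$, let $\alpha\subset F$ be an arc from $K$ to $C$, and let $b$ be a sequence of signs of odd length. Plumb the chain of Hopf bands $(1,b_1,\dots,b_r)$ to $F$ along $\alpha$. The result is a fiber surface [St78], and we call its boundary $L(\alpha,b)$.

The operation replaces the trivial tangle in a ball around $\alpha$ by a rational tangle. Performed on an untwisted annulus, it yields $U(0,1,b)=U(b)$. So the new tangle pairs its endpoints as the old one did, and the skein relation gives
$$\nabla_{L(\alpha,b)}=\Xi\,\nabla_L+\nabla_{U(b)}\nabla_{k_\alpha},\qquad \nabla_{L(\alpha,b)^*}=\Xi^*\nabla_{L^*}+\nabla_{U(b)^*}\nabla_{k_\alpha^*}.\tag{4.1}$$
Here $\Xi$ and $\Xi^*$ depend only on $b$ and have constant term 1. The knot $k_\alpha$ bounds $F$ cut along $\alpha$, and $k_\alpha^*$ is some other knot.

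Consider a tangle consisting of one unknotted arc of $K$ and one of $C$. Replacing it by another such tangle changes neither knot type. If the linking number is unchanged, then so is the class of $C$ in $\pi K$, because the complement of an unknotted arc in a ball has group $\mathbf Z$. In particular, all the operations in the table preserve our data.

**Proof of Proposition 4.1.** *Step 1: a fibered link.* Represent $c$ by a knot $C$, and unknot it by crossing changes with itself. Write $K\cup C$ as a closed braid. Call a crossing $\sigma_i^\epsilon$ *correct* if $\epsilon=(-1)^i$.

An incorrect self-crossing can be shifted by one position: pull the nearest strand of the other component across it, and return that strand afterwards. This creates only mixed crossings. If some $\sigma_i$ is absent, insert the mixed pair $\sigma_i\sigma_i^{-1}$. Now switch all incorrect mixed crossings. The braid becomes homogeneous, so Seifert's algorithm gives a fiber surface [St78].

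At each switched crossing, apply the operation to the cocore of the band, choosing $b=(\pm1)$ to restore the local linking number. We obtain a fibered link with the original $K$, with $C$ unknotted, and with $C$ representing $c$.

*Step 2: the lowest coefficients.* Let $a_j$ and $a_j^*$ be the coefficients of $\nabla_L$ and $\nabla_{L^*}$. With $z=t^{1/2}-t^{-1/2}$, these polynomials equal $(t-1)\Delta_L(t,t)$ and $(t-1)\Delta_L(t,t^{-1})$ up to units. By the Torres conditions, $(t_1-1)(t_2-1)$ divides $\Delta_L$. Hence $a_1=a_1^*=0$ and $a_3=\pm a_3^*$.

By (4.1), the first row of the table lets us arrange $a_3=0$. The second row then lets us arrange $a_5^*\in\{1,2\}$, and the third lets us make $|a_5|$ a composite number. The fourth row preserves these conditions. Using it once, we may assume that $F$ has genus at least 2. Write $\nabla_L=z^5h(t)$.

*Step 3: making $h$ irreducible.* Let $V$ be a Seifert matrix for $F$. Put $\theta=V^{-1}V^T$ and $\Omega=t^{1/2}V-t^{-1/2}V^T$. The classes $u\in H^1(F)$ dual to arcs $\alpha$ from $K$ to $C$ are exactly those with $u(K)=1$, and $\nabla_{k_\alpha}=u^T\operatorname{adj}(\Omega)u$. So the fourth row replaces $h$ by the value at $u$ of the quadratic form
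$$\Phi_t(u)=h(t)\left(\Xi\,u(K)^2+z^7u^T\Omega^{-1}u\right).$$
Let $e(t)$ be the greatest common divisor of its coefficients in $\mathbf Q[t^{\pm1}]$. Then $e(1)\ne0$. We have
$$\Omega^{-1}+(\Omega^{-1})^T=t^{1/2}(1-t)(1+\theta)(t-\theta)^{-1}(1-t\theta)^{-1}V^{-1}.$$
Reduction modulo 2 shows that $1+\theta$ has rank at least 4. Thus $\Phi_\zeta$ has rank at least 3 whenever $\zeta\ne1$ and $h(\zeta)\neq0$.

At a root $\zeta\ne-1$ of $h$, the displayed matrix has a pole, so $\zeta$ has smaller multiplicity in $e$ than in $h$. If $h(-1)=0$, then $e(-1)\ne0$, because the determinant of $k_\alpha$ is odd. Hence every root of $e$ is a root of $h$ of greater multiplicity.

By the rank bound and Gauss's lemma, $\Phi_t(u)/e(t)$ is irreducible as a polynomial in $t$ and the coordinates of the affine space $u(K)=1$. Hilbert's irreducibility theorem gives an integral $u$ for which it remains irreducible and is coprime to $e$. With this choice, the greatest multiplicity of a root of $h$ decreases if it exceeds 1. If it equals 1, then the new $h$ is irreducible. After finitely many repetitions, $h$ is irreducible.

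*Step 4: verification.* We now have
$$\Delta_L(t,t)\doteq(t-1)^4h(t),\qquad\Delta_L(t,t^{-1})\doteq(t-1)^4h^*(t),$$
with $|h(1)|$ composite and $|h^*(1)|\in\{1,2\}$. In particular, $h$ is not cyclotomic. An irreducible integral factor $P$ of $\Delta_L$ with $P(1,1)\ne0$ would satisfy $P(t,t)\doteq h(t)$. But $P(1,1)$ would also divide $h^*(1)$. This proves (R2).

Suppose that $\Delta_L$ vanishes on $t_1^at_2^b=\zeta$. Then $\zeta$ is algebraic, and its minimal polynomial evaluated at $t_1^at_2^b$ divides $\Delta_L$. So $\zeta=1$ by (R2). The first specialization gives $|a+b|=1$. The second shows that the odd number $a-b$ divides $h^*(1)$. Thus $ab=0$, proving (R3).

The manifold $M$ is irreducible. It is not Seifert fibered, since $h$ is not cyclotomic. Let $T\subset M$ be an incompressible torus. If $T$ bounded a knot exterior in $M$, pinching that exterior to a solid torus would contradict Lemma 4.2. So $T$ separates $K$ from $C$.

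Since $\ker\psi$ is free, some curve on $T$ has nonzero linking number with a component of $L$. Let $M_1$ be the part of $M$ on the side of that component. Then $H_1(T)$ has finite index in $H_1(M_1)\cong\mathbf Z^2$. Abelianizing $\pi_1M_1$ gives a rational homology equivalence from $M$ to a Dehn extension of the other part. By Lemma 4.2, $\pi_1M_1$ is abelian, so $T$ is boundary parallel. Thurston's hyperbolization theorem gives (R4). ∎

**5. Twisting along $C$.** Fix $L$ as in Proposition 4.1. Let $T_K$ and $T_C$ be the boundary tori of $M$, and let $(w,c)$ now denote a meridian-longitude pair for $C$. Surgery on $C$ with coefficient $1/n$, for $n>0$, turns $K$ into a knot $K_n\subset S^3$. It has meridian $m$ and longitude $l$, and
$$\pi K_n=\Gamma/\langle\langle wc^n\rangle\rangle,\qquad\pi K_n/\langle\langle c\rangle\rangle=\pi K/\langle\langle c\rangle\rangle .$$
For large $n$ these knots are hyperbolic, and infinitely many are distinct [Th79].

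A *knot manifold* will mean a compact, orientable, irreducible 3-manifold with torus boundary and $H_1=\mathbf Z$. By Scott's core theorem, a nontrivial image of a knot group in a bounded group is the group of a knot manifold. Proposition 2.3 therefore follows from the next statement.

**Proposition 5.1.** For all sufficiently large $n$ the following holds. If $N$ is a knot manifold and $f:\Gamma\to\Pi=\pi_1N$ is an epimorphism with $f(wc^n)=1$ and $f(c)\ne1$, then $f$ induces an isomorphism $\pi K_n\to\Pi$.

Suppose that $f$ is a counterexample for a given $n$, chosen so that $N$ has as few JSJ pieces as possible. We will bound $n$. All constants depend only on $L$, and we conjugate $f$ freely. Note that $f(c)\in\Pi'$ and $f(w)=f(c)^{-n}$. For standard facts about 3-manifolds, see [AFW15].

*The target.* Cut $N$ along its JSJ tori and one boundary parallel torus. The components other than the collar are the *pieces*. Each of these tori $T$ bounds a knot manifold $N_T\subset N$, with null-homologous slope $l_T$. Its *winding number* is the image of a generator of $H_1(N_T)$ in $H_1(N)$. A *leaf* is an $N_T$ consisting of one piece. Since $N$ lies in a homology sphere, it contains no Klein bottle, and its Seifert pieces have planar hyperbolic bases. A Seifert leaf fibers over the circle.

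The group $\Pi$ acts on the dual tree $\mathcal T$, and no nontrivial element fixes a segment of length 5. To each lift $v$ of a piece, associate the space $\mathbf H_v=\mathbf H^3$ or $\mathbf H^2$ covering the piece or its base. Its cusp points correspond to the boundary planes of $v$.

Let $x$ be such a plane, or a point of some $\mathbf H_{v'}$. Put $x_v=x$ if $x\in\mathbf H_v$. Otherwise let $x_v$ be the cusp point of $\mathbf H_v$ facing $x$. The geodesics $[x_v,y_v]$ concatenate to a path $[x,y]$. For any $x,y,z$, at most one $v$ has $x_v,y_v,z_v$ distinct, and we call it *central*. Outside the central piece the triangle $xyz$ is degenerate.

We use the following standard estimate, in which $\kappa$ is universal.

(H) In hyperbolic space, let $o$ be the point of $[x,y]$ nearest to $z$. Suppose that the projection of a convex set $Y$ to $[x,y]$ lies between $x$ and $o$, at distance $d\ge\kappa$ from $o$. Then the projections of $y$ and $z$ to $Y$ are within $\kappa e^{-d}$ of each other.

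Indeed, the distance from $Y$ to $[y,z]$ is at least $d$ minus a constant.

*Cocycles.* Give $M$ a generalized triangulation in which $T_C$ has one vertex $*$ and edges $w,c,wc$. Let $X$ be its 2-skeleton, and $\nu$ the number of triangles. Choose an $f$-equivariant map from the vertices of $\tilde X$ to $\Pi$ that sends the base lift of $*$ to 1.

Let $A\le\Pi$ contain $f(c)$. Call the elements of $\Pi/A$ *labels*, and put $Y_0=A$. A *label system* assigns, equivariantly, a finite ordered set $S(x,y)$ of labels to each pair $x,y\in\Pi$. We require that $S(y,x)$ be the reverse of $S(x,y)$, and that:

(S1) $S(1,a)\subset\{Y_0\}$ for $a\in\langle f(c)\rangle$.

(S2) Labels common to $S(x,y)$ and $S(x,z)$ occur in the same order in both. If $Y$ precedes $Y'$ in $S(x,y)$, then $Y\notin S(z,y)$ or $Y'\notin S(x,z)$.

For each oriented edge $e$ of $\tilde X$, with ends mapped to $x$ and $y$, introduce a variable $\xi(e,Y)$ for each $Y\in S(x,y)$. Set $\xi(e,Y)=0$ for all other $Y$. The variables are invariant under $\Gamma$ and change sign when $e$ is reversed, so there are finitely many. Let $\xi_w$ and $\xi_c$ be those with label $Y_0$ on the base lifts of $w$ and $c$.

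For a triangle $\sigma$, let $r(\sigma,Y)$ be the sum of the $\xi(e,Y)$ around $\partial\sigma$. A *cocycle* is a common zero of these linear forms. By (S2), at most one label occurs on all three sides of a triangle. So at most $\nu$ of the forms have three terms. The next lemma is a version of the bound on relative cycles in [AL12].

**Lemma 5.2.** There is a constant $\beta=\beta(\nu)$ with the following property. Consider finitely many linear forms, each a sum of at most three terms $\pm\xi_i$, and at most $\nu$ having three terms. The linear relations among them are spanned by integral relations with coefficients at most $\beta$ in absolute value.

**Proof.** It suffices to treat a relation of minimal support, involving $k$ forms. These contain at least $k-1$ variables, each at least twice, and at most $2k+\nu$ terms. So the variables occurring more than twice account for at most $3(\nu+2)$ terms. Each other variable forces two coefficients to agree up to sign. After these identifications, the coefficients solve a system with at most $3(\nu+2)$ terms and a one-dimensional solution space. There are only finitely many such systems. ∎

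A *weight* is an equivariant function $\omega_Y(x,y)$, antisymmetric in $x$ and $y$, that vanishes unless $Y\in S(x,y)$. Its *defect* is
$$D=\sup_{x,y,z}\sum_Y|\omega_Y(x,y)+\omega_Y(y,z)+\omega_Y(z,x)|.$$
Our weights are modeled on counting quasimorphisms and quasi-cocycles; compare [CF10], [HO13].

If every cocycle has $\xi_w=0$, then Lemma 5.2 expresses a nonzero integral multiple of $\xi_w$ as a bounded combination of the forms $r(\sigma,Y)$. Evaluating on a weight gives
$$|\omega_{Y_0}(1,f(w))|\le\beta\nu D.\tag{5.1}$$

**Lemma 5.3.** Every cocycle has $\xi_w=0$ in each of the following cases:

(a) $A\subset\Pi'$;

(b) $A\subset\pi_1N_0$, where $N_0$ is the complement of a leaf $N_T$;

(c) $A$ is abelian and maps onto $H_1(N)$, and the Alexander polynomial $\Delta_N$ is nontrivial.

**Proof.** Otherwise there is an integral cocycle with $\xi_w=j\ne0$. Put $\Pi^e=\Pi*_A(A\times\langle\tau\rangle)$, and write $\tau_{xA}=x\tau x^{-1}$. Assign to each edge $e$ the ordered product of the elements $\tau_Y^{\xi(e,Y)}$. By (S2), the product around each triangle cancels. Define $g(\gamma)$ to be the product along a lift of $\gamma$, followed by $f(\gamma)$. Then $g:\Gamma\to\Pi^e$ is a homomorphism. It becomes $f$ when $\tau$ is killed, and $g(w)=\tau^jf(w)$. In particular, $g$ is bijective on $H_1(\ ;\mathbf Q)$.

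We claim that there is an affine action of $\Pi$ on $\mathbf C$ in which a generator of $H_1(N)$ has multiplier $\zeta\ne1$, and in which $A$ fixes 0 but $\Pi$ does not. In case (a), use dilations about 1. In case (c), let $\zeta$ be a root of $\Delta_N$. Then $H^1(\Pi;\mathbf C_\zeta)\ne0$ while $H^1(A;\mathbf C_\zeta)=0$, which gives the action.

In case (b), enlarge $A$ to $\pi_1N_0$, so that
$$\Pi^e=\pi_1N_T*_{\pi_1T}(A\times\langle\tau\rangle).$$
The class $\psi$ extends to a homomorphism $\Pi^e\to\mathbf Q$. Its kernel in $g(\Gamma)$ is the finitely generated group $\bar F=g(\pi_1F)$. In the Bass–Serre tree, $g(w)$ fixes only the vertex $A\times\langle\tau\rangle$. If $\bar F$ had a fixed point, then by normality it would fix this vertex. That is impossible, since $\psi(wc^n)=1$ implies $f(\pi_1F)=\Pi$.

So $\bar F$ has a minimal subtree, invariant under $g(\Gamma)$, with finite quotient by $\bar F$. It follows that $\psi$ is nonzero on the stabilizer in $g(\Gamma)$ of each edge of this subtree. Hence $T$ has winding number $d\ne0$.

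Suppose that $N_T$ is hyperbolic. After conjugation, some vertex of the subtree has stabilizer $H\subset\pi_1N_T$ in $g(\Gamma)$. This group contains parabolics with different fixed points. The group $H\cap\bar F$ is finitely generated, being a vertex group in a finite splitting of $\bar F$ over finitely generated groups. By Stallings' fibration theorem [St62], a compact core for $H$ has toral boundary. So $H$ has finite index in $\pi_1N_T$. Then $(\pi_1N_T)'$ is finitely generated, and $N_T$ fibers.

Thus $N_T$ fibers in all cases, and its Alexander polynomial has a root $\zeta^d\ne1$. This gives an affine action of $\pi_1N_T$ without a fixed point in which $\pi_1T$ fixes 0. Extend it linearly over $A$. The claim is proved.

Now let $\tau$ act as multiplication by $s\in\mathbf C^*$. For generic $s$, the element $g(w)$ fixes only 0. The group $g(\Gamma)$ does not fix 0 for generic $s$, since it does not for $s=1$. Thus $\Gamma$ has nonzero first cohomology with coefficients in the linear part of this action. It follows that $\Delta_L(\zeta^{\pm1}s^i,s^j)=0$ identically in $s$, for some integer $i$. This contradicts (R3). ∎

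**Proof of Proposition 5.1.** Let $\varepsilon$ be the small constant chosen in Case 3 below. If $f(c)$ is hyperbolic in the base of a Seifert piece, we may assume that its length there is at least $\varepsilon$. Indeed, a shorter geodesic covers a simple one, which can be lengthened by changing the hyperbolic structure. The following three cases are then exhaustive. Write $[a]_R=\operatorname{sign}(a)\max(|a|-R,0)$.

*Case 1: $f(c)$ translates an axis in $\mathcal T$ or in some $\mathbf H_v$ by a distance $\ell\ge\varepsilon$.*

Let $A$ be the stabilizer of the axis, so that the labels are its translates. Identify $\Pi$ with the orbit of a point on the axis $Y_0$. Let $p_Y(x)$ be the point of $Y$ nearest to $x$ in the tree, or nearest to $x_v$ if $Y\subset\mathbf H_v$.

The projection of one axis to another has diameter at most $\kappa_1\ell$, where $\kappa_1$ depends only on $\varepsilon$. To see this, let $\gamma$ and $\gamma'$ be conjugates of $f(c)^{\pm1}$ translating two axes in the same direction along a long common stretch. Then $\gamma^{-1}\gamma'$ nearly fixes a long segment. In the tree it is trivial by acylindricity. In $\mathbf H_v$, the Margulis lemma applied to this element and its conjugate by $\gamma$ shows that the axes coincide.

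Let $R$ be a large constant multiple of $\ell$. Put
$$S(x,y)=\{Y:|p_Y(y)-p_Y(x)|>R\},\qquad\omega_Y(x,y)=[p_Y(y)-p_Y(x)]_R .$$
If $A$ can reverse the axis, regard $\omega_Y$ and $\xi(e,Y)$ as translation vectors of $Y$. This only changes signs in the forms $r(\sigma,Y)$, so (5.1) still applies.

Each $Y\in S(x,y)$ follows $[x,y]$ along an interval of length at least $9R/10$, and two such intervals overlap in length at most $R/10$. Order the labels by these intervals, that is, by the distance of $p_Y(x)$ from $x$. The label $Y$ can also lie in $S(z,y)$ only if its interval extends at least $R/2$ beyond the point where $z$ branches off. The analogous statement holds for $S(x,z)$. This gives (S2), and (S1) follows from the bound on projections.

In the geometric case, only the central piece contributes to the defect. Each label contributes at most $3R$, and at most twice the smallest distance between its three projections. By (H), these contributions decay exponentially along each side of the triangle. In the tree they vanish away from the center. Hence $D$ is at most a constant times $\ell$, whereas $|\omega_{Y_0}(1,f(w))|\ge n\ell-R$. By (5.1), either $n$ is bounded or some cocycle $\xi$ has $\xi_w\ne0$.

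Assume the latter. Note that $\xi_c=0$, since $\ell<R$. The differences $p_Y(y)-p_Y(x)$ define a cocycle $\chi$ on $M$ with values in the product of the translation lines of the labels. The cocycle $\xi$ takes values in their direct sum. Pairing them gives $\xi\cup\chi\in H^2(M;\mathbf R)$, whose value on $T_C$ is $\pm\xi_w\ell\ne0$. Since $[T_C]+[T_K]=0$, the restriction of $\chi$ to $T_K$ is not a coboundary.

So one cannot choose points on all the axes invariantly under $f(\pi_1T_K)$. Hence some element of that group translates some axis. The element $f(m)$ commutes with it, and therefore preserves this axis and its orientation. Thus the orientation-preserving subgroup $A^+\le A$ contains an element $a_1$ that generates $H_1(N)$.

For an axis in $\mathcal T$ or $\mathbf H^3$ this is impossible, because $A$ is cyclic and contains $f(c)$. So $A$ lies in a Seifert piece, and $A^+\cong\mathbf Z^2$. If some $a\in A$ reversed the axis, then $a^2$ and $(aa_1)^2$ would be odd powers of the fiber. The class of the fiber in $H_1(N)$ would then be even, and 2 would be an even multiple of it. Hence $A=A^+$.

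If the piece is not a leaf, Lemma 5.3(b) applies. If it is a leaf, then it is fibered and has nonzero winding number, so $\Delta_N\ne1$ and Lemma 5.3(c) applies. Either way we contradict $\xi_w\neq0$.

*Case 2: $f(c)$ lies in one of the tori or is a power of an exceptional fiber.*

In every piece choose disjoint cusp neighborhoods whose shortest horospherical translation has length $1/2$. If $T$ lies in the boundary of a piece $J$, call a homomorphism $q:\pi_1T\to\mathbf R$ *tame in $J$* if $|q(b)|$ is always at most 30 times the horospherical translation length of $b$.

We will find a torus $T$, one side $W$ of $T$ with $f(c)\in A=\pi_1W$, and a homogeneous quasimorphism $q:A\to\mathbf R$ of defect at most 2, such that:

* $|q(f(c))|\ge1$;
* $q|_{\pi_1T}$ is tame in the piece $J$ across $T$ from $W$;
* $A$ satisfies (a) or (b) of Lemma 5.3.

Suppose first that $f(c)$ lies in some $\pi_1N_T$ and is nonzero in $H_1(N_T)$. Take $T$ outermost with this property. Then $T$ is not boundary parallel. Let $J$ be the piece outside $T$, and $T'$ its outer torus. The map $H_1(N_T)\to H_1(N_{T'})$ is zero, so (a) holds for $W=N_T$. Let $q$ be the abelianization of $\pi_1W$. It is tame if $J$ is hyperbolic and $l_T$ has length at most $2\pi$, or if $J$ is Seifert with fiber $l_T$.

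In the remaining situations, the filling $J(l_T)$ is irreducible, has incompressible boundary, and has a core of infinite order. For hyperbolic $J$ this follows from the $2\pi$-theorem [BH96], which gives a negatively curved metric with geodesic core. For Seifert $J$ the core is a fiber, and the filling is not a solid torus because its core is null-homologous. Pinching $N_T$ to a solid torus then gives a counterexample with fewer pieces. So these situations do not occur.

Suppose now that no such $T$ exists. An exceptional fiber cannot be null-homologous in $N_{T'}$, where $T'$ is the outer torus of its piece. If it were, $l_{T'}$ would be the fiber slope, and $H_1(N_{T'}(l_{T'}))=\mathbf Z$ would have torsion. So $f(c)$ lies in a torus, and it is a power of $l_T$ in every torus $T$ containing it. If an adjacent piece $J$ is not Seifert with fiber $l_T$, then some homomorphism that is tame in $J$ takes the value 1 on $l_T$. To get one, use orthogonal projection to $l_T$ or normalized intersection with the fiber.

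If a torus containing $f(c)$ has nonzero winding number, let $T$ be an innermost one. Let $J$ be the piece inside $T$, and $W$ the outside of $T$. The slope $l_T$ is not a fiber of $J$. Otherwise all inner tori of $J$ would contain $f(c)$ and have winding number zero, and $H_1(J;\mathbf Q)$ would map trivially to $H_1(N;\mathbf Q)$. Since the winding number is nonzero, $H_1(T;\mathbf R)\to H_1(W;\mathbf R)$ is injective. So the tame homomorphism extends to $A$, and (b) holds.

Otherwise let $T$ be an outermost torus containing $f(c)$. Let $J$ be the piece outside $T$, and $W=N_T$. Then $l_T$ is not a fiber of $J$, and (a) holds. By Gabai's theorem [G83], the stable commutator length of $l_T$ in $A$ is at least $1/2$; see [Ca09, §4.1]. Bavard duality [Ba91] gives a homogeneous quasimorphism of defect at most 2 with value 1 on $l_T$. Adding a multiple of the abelianization makes it agree with the tame homomorphism on $\pi_1T$. This completes the choice of $T$, $W$ and $q$.

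The labels are now the lifts of $W$. Identify $\Pi$ with the orbit of the plane $P_0\subset\partial Y_0$ stabilized by $\pi_1T$, counted with multiplicity. Enlarge each lift of $W$ by the adjacent horoballs in lifts of $J$. Let $S(x,y)$ list the enlarged lifts met by $[x,y]$. They are disjoint and convex, so (S1) and (S2) hold.

Replace $q$ by a function $\tilde q$, at universally bounded distance from it, such that
$$\tilde q(bab')=q(b)+\tilde q(a)+q(b'),\qquad\tilde q(a^{-1})=-\tilde q(a)\qquad(b,b'\in\pi_1T).$$
To do so, extend $q$ from double coset representatives by the first rule, and then antisymmetrize. The extension is well defined because $q$ is invariant under conjugation.

If $x$ lies beyond $P_0$, project it to the horosphere at $P_0$. Let $u(x)$ be the value there of a fixed affine function with periods $q|_{\pi_1T}$. Give $ax$ the coordinates $(a,u(x))$, and give $a\in A$ the coordinates $(a,0)$. For points $x,y$ with coordinates $(a,u)$ and $(a',u')$, put
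$$\omega_{Y_0}(x,y)=[u'-u+\tilde q(a^{-1}a')]_{120}.$$
This is independent of the choice of coordinates. Extend it equivariantly. If $x$ and $y$ lie beyond the same plane and the weight is nonzero, then by tameness $[x,y]$ crosses the horoball in a segment of length at least 1. So $\omega$ is supported on $S$.

Each label contributes a bounded amount to the defect of a triangle. It contributes zero if two vertices lie beyond the same plane and have the same projection to the adjacent piece. The other labels are of three kinds.

* No two vertices lie beyond the same plane. There is at most one such label.
* Exactly two vertices lie beyond the same plane. That plane is then a vertex of the central triangle, so there are at most three such labels.
* All three vertices lie beyond the same plane. These labels correspond to horoballs in the central piece, and their total contribution is bounded by (H).

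Thus $D$ is bounded, while $|\omega_{Y_0}(1,f(w))|$ is at least $n$ minus a constant. Lemma 5.3 and (5.1) bound $n$.

*Case 3: $f(c)$ is a power of a closed geodesic $\gamma$ of length less than $\varepsilon$ in a hyperbolic piece $J$.*

We use a relative version of the drilling argument of Agol and Liu [AL12], which builds on work of Cooper and White. Put $\Lambda=\pi\beta\nu$. The radius $\rho$ of the Margulis tube about $\gamma$ tends uniformly to infinity as $\varepsilon\to0$ [Me87]. Choose $\varepsilon$ below the Margulis constants and so small that $\rho\ge2$ and $2\pi\sinh(\rho-1)>\Lambda$.

Identify $\Pi$ with the orbit of a point on the axis of $\gamma$. Realize $f$ by a map $X\to N$ as follows. Inside lifts of $J$, edges follow the paths $[x,y]$, and triangles are geodesic or degenerate. The complementary regions are simply connected, so the map extends over them. The total area in $J$ is at most $\pi\nu$.

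By the coarea formula, there is a tube $V$ of radius between $\rho-1$ and $\rho$ whose boundary meets the triangles in total length at most $\pi\nu$. The systole of $\partial V$ is bounded below by a universal constant. Let $X_V$ and $X_\partial$ be the preimages of $V$ and $\partial V$.

Take $A=\langle\gamma\rangle\subset\Pi'$, and let $S(x,y)$ list the lifts of $V$ met by $[x,y]$. Convexity gives (S1) and (S2). We can arrange that each lift meets each triangle in at most one disc. The cellular boundaries of these discs in $(X_V,X_\partial)$ are the forms $r(\sigma,Y)$.

By Lemma 5.2, $H_2(X_V,X_\partial;\mathbf Q)$ is spanned by integral chains whose boundaries have length at most $\Lambda$ in $\partial V$. Such a boundary is a multiple of the meridian and is shorter than the meridian, so it is null-homologous in $\partial V$. Hence the meridional coordinate on $H_1(\partial V)$ extends from $X_\partial$ to a rational class on $X_V$. The longitudinal coordinate already extends. Therefore $f$ lifts to a map $g:X\to Z$, where $Z$ is a Dehn extension of $E=N\setminus\operatorname{int}V$, and $g(T_C)\subset T^e$.

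Every cocycle has $\xi_w=0$, by Lemma 5.3(a). It also has $\xi_c=0$, because summing over labels gives an ordinary cocycle and $c$ is null-homologous. By Lemma 5.2, there are integers $1\le a,a'\le\beta$ such that $a\,g(w)$ and $a'g(c)$ are classes in $H_1(\partial V)$ of length at most $\Lambda$. The second class is nonzero, since $f(c)\ne1$.

If $g(w)$ and $g(c)$ are linearly dependent, then projecting to $H_1(V)$ shows that $g(w)=-n\,g(c)$. The systole bound then bounds $n$.

Otherwise $g_*[T_C]\ne0$. The manifold $E$ is the exterior of a two-component link with linking number zero in a homology sphere. So $g$ satisfies the hypotheses of Lemma 4.2, and it is injective on $\Gamma$.

By (R4), $\Gamma$ does not split over an abelian subgroup. Thus $g(\Gamma)$ is conjugate into $\pi_1E$, and it fixes a vertex of the tree dual to the JSJ tori of $N$. Since $f$ is onto, $N$ has no JSJ tori. Then $E$ is the complement of a simple closed geodesic in a hyperbolic manifold, so it is hyperbolic [Ko88]. Hence $g$ is induced by a finite covering $M\to E$. The torus $T_C$ covers $\partial V$, and $T_K$ covers $\partial N$.

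In $H_1(E)$, the class $g(m)$ is a meridian, since $f$ is onto, and $g(w)$ is $j$ times the other meridian. The covering factors through a $|j|$-fold cyclic cover in which $\partial N$ has $|j|$ preimages. So $|j|=1$, and $g$ is an isomorphism on $H_1$.

By [St62], $E$ fibers, and $F$ covers its fiber $F_0$ with the same degree as $M\to E$. Lemma 4.2 embeds the Alexander module of $M$ in that of $E$. Comparing ranks gives $-\chi(F)\le-\chi(F_0)$, so the degree is 1.

Thus $M=E$, and $f$ is induced by Dehn filling along $T_C$. The filling kills the primitive class $wc^n$, so $f$ induces an isomorphism $\pi K_n\to\Pi$. This contradicts the choice of $f$. Hence $n$ is bounded in every case, and Propositions 5.1 and 2.3 are proved. ∎
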